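\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{maintheo}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\OC}{\mathcal O}
\newcommand{\AC}{\mathcal A}
\newcommand{\BC}{\mathcal B}
\newcommand{\gG}{\mathfrak g}
\newcommand{\tG}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Torsion in the cohomology of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juteau showed that good primes contribute no torsion to the cohomology of the minimal nilpotent orbit outside the middle degree. We study good primes for the other nilpotent orbits. A uniform argument bounds the torsion primes in terms of Orlik--Solomon exponents, for a class of orbits that contains the minimal one in every type. For all orbits of types $A$, $B$, $C$ we obtain a zero-sum criterion on the Jordan blocks, which is exact for large primes. In types $G_2$ and $F_4$ no orbit has torsion at a good prime. In type $D$, on the contrary, the torsion primes are not bounded by any multiple of the Coxeter number.
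\end{abstract}

\section*{Introduction}

Let $\gG$ be a complex simple Lie algebra, with Weyl group $W$ and Coxeter number $h$, and let $\OC\subset\gG$ be a nilpotent orbit. We call $\ell$ a \emph{torsion prime} of $\OC$ if $H^*(\OC,\Z)$ contains an element of order $\ell$.

Juteau \cite{Ju} computed the integral cohomology of the minimal orbit $\OC_{\min}$. He identified the middle group with the fundamental group of the root system spanned by the long simple roots, and he checked type by type that no good prime gives torsion in another degree. His method rests on the fact that $\OC_{\min}$ is a $\mathbb C^*$-bundle over a flag variety. For general orbits, compact models and Betti numbers in low degrees have been studied by Biswas, Chatterjee and Maity \cite{BC,BCM}. For hook partitions in type $A$, the orbit has the homotopy type of a projective Stiefel manifold, whose cohomology is known \cite{AGMP}. We know of no earlier general result on the torsion. The purpose of this article is to extend Juteau's theorem on good primes to other orbits, and to show where such an extension must stop.

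Let $L$ be the Bala--Carter Levi subgroup of $\OC$, and let $X$ be the Lie algebra of its centre. The root hyperplanes cut out a free arrangement in $X$. Its exponents, increased by one, will be called the \emph{degrees of $X$}. We say that $L$ is \emph{accessible} if it can be reached from a maximal torus by adding one simple root at a time, in such a way that each step only deletes a degree. Levi subgroups of corank at most one are also counted as accessible (see Section \ref{access}). The degrees of $W$ that are not degrees of $X$ are then the \emph{omitted degrees}. The Levi subgroup of $\OC_{\min}$ is always accessible, and its only omitted degree is $h$.

In the classical types we attach a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ to $\OC$. In type $A$ it is the Jordan type. In types $B$, $C$, $D$, a part that occurs $m$ times in the Jordan type occurs $\lfloor m/2\rfloor$ times in $\lambda$. For $I\subset\{1,\dots,r\}$ put $\lambda_I=\sum_{i\in I}\lambda_i$. We say that $\ell$ is \emph{resonant} for $\lambda$ if, for some $q=\ell^a$ with $a\ge1$, there are more than $r/q$ pairwise disjoint non-empty sets $I$ such that $q$ divides $\lambda_I$.

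\begin{maintheo}
Let $\ell$ be a good prime (in type $A$, any prime).
\begin{enumerate}
\item[(i)] Suppose that $L$ is accessible. If $\ell$ is a torsion prime of $\OC$, then $\ell$ divides an omitted degree, and it divides the determinant of the Cartan matrix of some Levi subgroup containing $L$. If one of these two conditions fails, then $H^*(\OC,\Z_{(\ell)})$ is given explicitly by Theorem \ref{uniform}.

\item[(ii)] Suppose that $\gG$ is of type $A$, $B$ or $C$, or that it is of type $D$ and some Jordan block occurs an odd number of times. If $\ell$ is a torsion prime of $\OC$, then $\ell$ is resonant for $\lambda$. Conversely, $\ell$ is a torsion prime if, for some non-empty $I$, a power $q$ of $\ell$ divides $\lambda_I$ and $q>|I|(r+1-|I|)$. In particular, if $\ell>(r+1)^2/4$, then $\ell$ is a torsion prime if and only if it divides $\lambda_I$ for some non-empty $I$.

\item[(iii)] In types $A_{n-1}$, $B_n$ and $C_n$, an odd prime is a torsion prime of some nilpotent orbit if and only if it is at most $n$. In types $G_2$ and $F_4$, all torsion primes of all nilpotent orbits are bad.

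\item[(iv)] There is a constant $\kappa>0$ such that, for infinitely many $n$, some nilpotent orbit in $\so_{2n}$ has a torsion prime greater than $\kappa\, n\log n$. For example, the orbit of Jordan type $(12^2,5^2,3^2,2^2,1^2)$ in $\so_{46}$ has $79$-torsion in degree $46$.
\end{enumerate}
\end{maintheo}

Thus in types $A$, $B$, $C$, $G_2$ and $F_4$ every torsion prime of every orbit divides $|W|$, and by (iv) this is false in type $D$. Part (iv) is reminiscent of Williamson's large torsion primes for Schubert varieties \cite{Wi}, but the mechanism is different.

Part (i) has one proof for all types (Sections \ref{arr} and \ref{koszul}). Parts (ii) and (iii) are proved in Section \ref{cases}. There we also treat the spherical orbits in type $E$, and we check that the whole of Juteau's theorem at good primes is recovered. Part (iv) is proved in Section \ref{large}. We do not treat bad primes or the inaccessible Levi subgroups in type $E$, and for small $\ell$ there is a gap between the two conditions in (ii).

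The passage from a homogeneous space to a Koszul complex is classical \cite{GM,Fr}. The quotient rings in (i) are closely related to the Solomon--Terao algebras of \cite{AHMMS,AMMN}, from which we take the idea of applying logarithmic vector fields to a quadratic form. The inclusion of the exponents of a flat among those of $W$ appears in the work of Douglass and R\"ohrle \cite{DR} on restrictions of invariants. In characteristic zero, the role of subset sums for weighted power sums is known from \cite{SV,BCES}.

\section{Restricted arrangements and gradients of invariants}\label{arr}

\subsection{Root systems modulo $\ell$}

In type $A_{n-1}$ we take $G=GL_n$. In types $B$, $C$, $D$ we take the special orthogonal or symplectic group, and in the exceptional types the adjoint group. Let $T$ be a maximal torus, of dimension $\rho$, with root system $\Phi$. Throughout, $\ell$ is a good prime, $\Lambda=\Z_{(\ell)}$, and $\kk=\overline{\mathbb F}_\ell$. For a $\Lambda$-algebra $E$ we put $\tG_E=X_*(T)\otimes E$.

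By \cite[I.4]{SS}, and because the torsion of $X^*(T)/\Z\Phi$ involves only bad primes,
\begin{equation}\label{good}
X^*(T)/\Z\Sigma\ \text{ has no $\ell$-torsion, for every }\Sigma\subset\Phi .
\end{equation}
The same holds for coroots. Hence a set of roots has the same rank over $\Q$ and over $\kk$, and the arrangement $\AC$ of root hyperplanes has the same intersection lattice over both fields. Its flats are the Lie algebras $X$ of the centres of the Levi subgroups $L\supset T$. We write $X_E=X_*(Z(L)^\circ)\otimes E$.

We fix a perfect $W$-invariant symmetric bilinear form on $\tG_\Lambda$ for which each $(\alpha^\vee,\cdot)$ is a unit multiple of $\alpha$. For $GL_n$ we take the standard form, and otherwise the form for which short coroots have square length $2$.

The cohomology of $G$ has no $\ell$-torsion. By \cite{Bo,De} we therefore have
\[
H^*(BG,\Lambda)=\Lambda[\tG]^W=\Lambda[f_1,\dots,f_\rho],\qquad
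H^*(G/T,\Lambda)=\Lambda[\tG]/(f_1,\dots,f_\rho),
\]
where $f_i$ is homogeneous of degree $d_i$ and has cohomological degree $2d_i$. The $d_i$ are the degrees of $W$. In particular, $0$ is the only common zero of the $f_i$ in $\tG_\kk$.

\subsection{Logarithmic vector fields}

For a central arrangement $\BC$ in a space of dimension $s$, let $D(\BC)$ be the module of polynomial vector fields tangent to all its hyperplanes. If this module is free, the degrees of a homogeneous basis are the \emph{exponents} of $\BC$. We use two facts from \cite[Chapter 4]{OT}, which hold over any field.
\begin{itemize}
\item \emph{Saito's criterion.} If $s$ homogeneous elements of $D(\BC)$ have non-zero determinant and their degrees add up to $|\BC|$, then they form a basis.
\item \emph{Addition--deletion.} Let $H\in\BC$, and let $\BC^H$ be the restriction of $\BC$ to $H$. Any two of the following statements imply the third: $\BC$ is free with exponents $b_1,\dots,b_s$; $\BC\setminus\{H\}$ is free with exponents $b_1,\dots,b_{s-1},b_s-1$; $\BC^H$ is free with exponents $b_1,\dots,b_{s-1}$.
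\end{itemize}
Barakat and Cuntz \cite{BaC} proved, partly by computer, that every restriction $\AC^X$ of a Weyl arrangement is inductively free. This means that its freeness follows from repeated use of the addition theorem, which depends only on the intersection lattice. So $\AC^X$ is free over $\Q$ and over $\kk$, with the same exponents. These exponents are tabulated in \cite{OS} and \cite[Appendix C]{OT}.

Let $\nabla f$ denote the gradient of $f$ with respect to our form. Euler's identity reads
\begin{equation}\label{euler}
(\nabla f_i(x),x)=d_if_i(x).
\end{equation}

\begin{lem}\label{grad}
The fields $\nabla f_1,\dots,\nabla f_\rho$ are tangent to $\AC$ over $\Lambda$, and they form a basis of $D(\AC_\kk)$.
\end{lem}

\begin{proof}
The polynomial $\partial_{\alpha^\vee}f_i$ changes sign under $s_\alpha$, and $\alpha$ is non-zero modulo $\ell$. So $\alpha$ divides it in $\Lambda[\tG]$, which gives the tangency.

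The extension $\kk(\tG)/\kk(f_1,\dots,f_\rho)$ has degree $\prod d_i=|W|$. The group $W$ acts faithfully on $\tG_\kk$: this is clear for $GL_n$, and in the other cases $\ell$ is odd. So the extension is Galois, hence separable, and the Jacobian of the $f_i$ is non-zero. Since $\sum(d_i-1)=|\AC|$, Saito's criterion applies.
\end{proof}

\subsection{Accessible Levi subgroups}\label{access}

The \emph{degrees of $X$} are the exponents of $\AC^X$ plus one, counted with multiplicity. The degrees of $\tG$ are the $d_i$. The Levi subgroup $L$ with flat $X$ is \emph{accessible} in either of the following cases.
\begin{itemize}
\item There is a chain of flats $\tG=X_0\supset X_1\supset\dots\supset X_s=X$, each of codimension one in the preceding one, such that the degrees of $X_{i+1}$ form a sub-multiset of the degrees of $X_i$.
\item The group $G$ is semisimple and $\dim X\le1$.
\end{itemize}
In type $A$, a flat of dimension $r$ has degrees $1,2,\dots,r$. In types $B$ and $C$, it has degrees $2,4,\dots,2r$. So all Levi subgroups are accessible in these types.

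\begin{lem}\label{surj}
If $L$ is accessible, then the restriction map $D(\AC_\kk)\to D(\AC^X_\kk)$ is surjective.
\end{lem}

\begin{proof}
In the second case of the definition, the target is zero or is generated by the Euler field. In the first case it suffices to treat one step of the chain. Put $\BC=\AC_\kk^{X_i}$ and $H=X_{i+1}$, with equation $\alpha_H$. Both $\BC$ and $\BC^H$ are free, with exponents $b_1,\dots,b_m$ and $b_1,\dots,b_{m-1}$. So $\BC\setminus\{H\}$ is free with exponents $b_1,\dots,b_{m-1},b_m-1$. The kernel of $D(\BC)\to D(\BC^H)$ is $\alpha_HD(\BC\setminus\{H\})$. The image therefore has Hilbert series $\sum_{j<m}t^{b_j}/(1-t)^{m-1}$, which is that of $D(\BC^H)$.
\end{proof}

\begin{prop}\label{kept}
Suppose that $L$ is accessible. There is a set $K\subset\{1,\dots,\rho\}$ such that the $d_i$, $i\in K$, are the degrees of $X$, and such that the following hold.
\begin{enumerate}
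\item[(a)] Every $f_j|_X$ lies in the ideal of $\Q[X]$ generated by the $f_i|_X$, $i\in K$.
\item[(b)] If the $f_i$, $i\in K$, have a common zero $x\ne0$ in $X_\kk$, then $\ell$ divides $d_j$ for some $j\notin K$, and $\ell$ divides the determinant of the Cartan matrix of a Levi subgroup containing $L$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{grad} and \ref{surj}, the fields $\nabla f_i|_X$ generate the graded free module $D(\AC^X_\kk)$. By Nakayama's lemma some of them, indexed by $K$, form a basis. Their determinant is non-zero modulo $\ell$, so by Saito's criterion they are also a basis over $\Q$.

Over either field we can thus write $\nabla f_j|_X=\sum_{i\in K}g_{ji}\nabla f_i|_X$. By \eqref{euler},
\[
d_jf_j|_X=\sum_{i\in K}g_{ji}\,d_if_i|_X .
\]
Over $\Q$ this gives (a). Over $\kk$ it shows that $d_jf_j(x)=0$ for all $j$. Since $x\neq0$, some $f_j(x)$ is non-zero. Then $j\notin K$ and $\ell$ divides $d_j$.

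Let $Y\subset X_\kk$ be the smallest flat containing $x$, and let $M\supset L$ be its Levi subgroup. Take $v\in Y$. The product of the constant field $v$ with the equations of those hyperplanes of $\AC^X_\kk$ that miss $x$ belongs to $D(\AC^X_\kk)$. Evaluating at $x$, we see that $v$ is a linear combination of the $\nabla f_i(x)$, $i\in K$. Hence $(v,x)=0$ by \eqref{euler}, and $x\in Y\cap Y^\perp$. The simple coroots of $M$ form a basis of $Y^\perp$, so their Gram matrix is singular over $\kk$. Up to a diagonal matrix of units, this is the Cartan matrix of $M$.
\end{proof}

\section{Reductive centralizers, Koszul complex}\label{koszul}

Choose $e\in\OC$ and an $\mathfrak{sl}_2$-triple containing it. Let $C$ be the centralizer of the triple in $G$. It is reductive, and $\OC$ is homotopy equivalent to $G/C$. Let $S$ be a maximal torus of $C$. Then $L=Z_G(S)$ is the Bala--Carter Levi subgroup of $\OC$, and $S=Z(L)^\circ$. We may assume $S\subset T$, and we put
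\[
P=H^*(BC,\Lambda),\qquad R=H^*(BS,\Lambda)=\Lambda[X].
\]

\subsection{The Koszul complex}

The next lemma is known (compare \cite[\S4.3]{JMW}). We include a short proof.

\begin{lem}\label{cent}
The order of $C/C^\circ$ is prime to $\ell$, and $H^*(C^\circ,\Z)$ has no $\ell$-torsion.
\end{lem}

\begin{proof}
We show that every finite abelian $\ell$-subgroup $E$ of $C$ lies in a torus of $C$. The first assertion then follows, because an element of order $\ell$ in $C/C^\circ$ lifts to an element of $\ell$-power order. The second follows from Borel's theorem \cite{Bo}: a compact connected Lie group has no $\ell$-torsion in its cohomology if all its elementary abelian $\ell$-subgroups lie in tori.

Let $M$ be a Levi subgroup containing $E$, and let $g\in E$. By \eqref{good} for coroots, $\pi_1([M,M])$ has no $\ell$-torsion, so $Z_M(g)$ is connected \cite[\S2]{St}. By \eqref{good}, a root in the $\Q$-span of the roots of $Z_M(g)$ is trivial on $g$. So $Z_M(g)$ is again a Levi subgroup containing $E$. By induction, $M=Z_G(E)$ is a Levi subgroup. By \eqref{good} again, $Z(M)/Z(M)^\circ$ has order prime to $\ell$, so $E\subset Z(M)^\circ$. This torus lies in $C$, because the Lie algebra of $M$ contains the triple.
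\end{proof}

It follows that $H^*(BC^\circ,\Lambda)$ is a polynomial ring and that $P$ is its ring of $C/C^\circ$-invariants. By the Leray--Hirsch theorem, $R$ is free over $H^*(BC^\circ,\Lambda)$, with a basis containing $1$. Hence $P$ is a direct summand of $R$ as a $P$-module.

\begin{prop}\label{tor}
The graded module $H^*(\OC,\Lambda)$ is isomorphic to the homology of the Koszul complex
\[
P\otimes\ext(\xi_1,\dots,\xi_\rho),\qquad \deg\xi_i=2d_i-1,\qquad \xi_i\mapsto f_i|_X .
\]
If $\ell$ is odd, this is an isomorphism of rings.
\end{prop}

\begin{proof}
Let $G_2\subset G_1$ be compact connected Lie groups whose classifying spaces have polynomial cohomology on even generators over a principal ideal domain $\Lambda$. Then
\[
H^*(G_1/G_2,\Lambda)\simeq\operatorname{Tor}_{H^*(BG_1,\Lambda)}(\Lambda,H^*(BG_2,\Lambda))
\]
as graded modules \cite[Theorem A]{GM}. If $2$ is invertible in $\Lambda$, the isomorphism can be chosen multiplicative and natural in the pair \cite[Theorem 1.3]{Fr}.

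Apply this to maximal compact subgroups of $C^\circ\subset G$. For $G=GL_n$ the group $C$ is connected and we are done. Otherwise $\ell$ is odd. Conjugation by an element of $C$ is an automorphism of the pair. It acts trivially on $H^*(BG,\Lambda)$, and on $G/C^\circ$ it is homotopic to the corresponding deck transformation of $G/C^\circ\to G/C$. We conclude by taking $C/C^\circ$-invariants, which is exact by Lemma \ref{cent}.
\end{proof}

\subsection{Absence of torsion}

From now on we write $f_i$ for $f_i|_X$.

\begin{lem}\label{crit}
Let $K$ be a set of $\dim X$ indices. Suppose that the $f_i$, $i\in K$, have no common zero other than $0$ in $X_\kk$, and that they generate an ideal of $\Q[X]$ containing all the $f_j$. Then they form a regular sequence in $R$ and in $P$, and both quotients are free $\Lambda$-modules of finite rank. All the $f_j$ vanish in $B=P/(f_i:i\in K)$, and
\begin{equation}\label{shape}
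H^*(\OC,\Lambda)\simeq B\otimes\ext(\xi_j:j\notin K).
\end{equation}
\end{lem}

\begin{proof}
The $f_i$, $i\in K$, are a homogeneous system of parameters of $R/\ell R$, hence a regular sequence there. So they form a regular sequence in $R$, and the quotient is free of finite rank over $\Lambda$. The $f_j$ vanish in this quotient, because they vanish in it rationally. All these properties pass to the direct summand $P$.

Write $f_j=\sum_{i\in K}g_{ji}f_i$ in $P$, for $j\notin K$, and replace $\xi_j$ by the cycle $\xi_j-\sum g_{ji}\xi_i$. The Koszul complex becomes the tensor product of a resolution of $B$ with an exterior algebra. Now apply Proposition \ref{tor}.
\end{proof}

Proposition \ref{kept} and Lemma \ref{crit} give the following result, which contains part (i) of the Theorem.

\begin{theo}\label{uniform}
Suppose that $L$ is accessible, and let $K$ be as in Proposition \ref{kept}. Assume that $\ell$ divides none of the omitted degrees $d_j$, $j\notin K$, or that it divides the Cartan determinant of no Levi subgroup containing $L$. Then \eqref{shape} holds, as an isomorphism of rings if $\ell$ is odd. In particular $H^*(\OC,\Lambda)$ is free, with Poincar\'e polynomial
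\[
\Big(\sum_m\dim H^m(BC,\Q)\,t^m\Big)\prod_{i\in K}(1-t^{2d_i})\prod_{j\notin K}(1+t^{2d_j-1}).
\]
\end{theo}

\section{Case-by-case analysis}\label{cases}

We refer to \cite[Chapters 5 and 6]{CM} for the orbits and their centralizers in the classical types.

\subsection{Type $A_{n-1}$}

Let $\OC$ have Jordan type $\lambda=(\lambda_1,\dots,\lambda_r)$, with multiplicities $m_i$. Then $C=\prod GL_{m_i}$ and $R=\Lambda[y_1,\dots,y_r]$. The ring $P$ is the subring $P_\lambda$ of polynomials that are symmetric in the variables attached to equal parts, and $R$ is free over it. We take the elementary symmetric functions as the $f_j$. They restrict to the coefficients $\sigma_j$ of
\[
\sigma(t)=\prod_{i=1}^r(1+y_it)^{\lambda_i}=\sum_j\sigma_jt^j .
\]
Put $p_j=\sum_i\lambda_iy_i^j$ for $j\ge 0$. By Newton's identities, $(\sigma_1,\dots,\sigma_j)=(p_1,\dots,p_j)$ whenever $j!$ is invertible. Let $e_m$ be the elementary symmetric functions of the $y_i$. Each $y_i$ is a root of $\prod_m(u-y_m)$, so
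\begin{equation}\label{newton}
p_{r+j}-e_1p_{r+j-1}+\dots+(-1)^re_rp_j=0\qquad(j\ge0).
\end{equation}
Hence, over $\Q$, the ideal $(\sigma_1,\dots,\sigma_r)$ contains every $\sigma_j$ with $j\geq 1$. Taking $j=0$ in \eqref{newton} shows that it also contains $e_r=y_1\cdots y_r$.

\begin{prop}\label{typeA}
\begin{enumerate}
\item[(a)] If $\ell$ is not resonant for $\lambda$, then Lemma \ref{crit} applies with $K=\{1,\dots,r\}$. Moreover, $y_1\cdots y_r$ vanishes in the free $\Lambda$-module $B_\lambda=P_\lambda/(\sigma_1,\dots,\sigma_r)$.
\item[(b)] Let $I$ be non-empty. If a power $q$ of $\ell$ divides $\lambda_I$ and $q>|I|(r+1-|I|)$, then $P_\lambda/(\sigma_1,\dots,\sigma_n)$ has $\ell$-torsion.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By the remarks above, it is enough to show that a common zero $y\neq0$ of $\sigma_1,\dots,\sigma_r$ in $\kk^r$ forces $\ell$ to be resonant. Let $z_1,\dots,z_s$ be the distinct non-zero coordinates of $y$, and put $I_u=\{i:y_i=z_u\}$. Let $q\ge1$ be the largest power of $\ell$ that divides all the $\lambda_{I_u}$. Then $\sigma(t)=g(t)^q$, where
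\[
g(t)=\prod_{u=1}^s(1+z_ut)^{\lambda_{I_u}/q}.
\]
Since $\sigma-1=(g-1)^q$ is divisible by $t^{r+1}$, the polynomial $g-1$ is divisible by $t^{\lfloor r/q\rfloor+1}$. So the rational function
\[
\frac{g'}{g}=\sum_{u=1}^s\frac{(\lambda_{I_u}/q)\,z_u}{1+z_ut}
\]
vanishes to order at least $\lfloor r/q\rfloor$ at $t=0$. It is non-zero by the choice of $q$, and its numerator has degree at most $s-1$. Hence $s>r/q$. As $s\le r$, we have $q>1$, so $\ell$ is resonant.

(b) Consider the polynomial
\[
\gamma=\prod_{i\in I}\Big(y_i\prod_{j\notin I}(y_i-y_j)\Big),
\]
of degree $|I|(r+1-|I|)$. The field $\gamma\sum_{i\in I}\partial_i$ is tangent to all the hyperplanes $y_i=0$ and $y_i=y_j$. By Saito's criterion it is a combination over $\Q[y]$ of the fields $\sum_iy_i^j\partial_i$, $1\le j\le r$. Applying it to $p_1$ gives $\lambda_I\gamma\in(p_1,\dots,p_r)\Q[y]$. So $\gamma$ is a torsion element of $R/(\sigma_1,\dots,\sigma_n)$.

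Now map $R$ to $\mathbb F_\ell[z]/(z^q)$ by sending $y_i$ to $z$ for $i\in I$, and to $0$ otherwise. Then $\sigma(t)$ goes to $(1+z^qt^q)^{\lambda_I/q}=1$, and $\gamma$ goes to $z^{\deg\gamma}\neq0$. So this torsion element is non-zero. Since $R$ is free over $P_\lambda$, the result follows.
\end{proof}

The quotient in (b) is the degree zero part of the Koszul homology, so it is a direct summand of $H^*(\OC,\Lambda)$. Since $|I|(r+1-|I|)\le(r+1)^2/4$, this proves part (ii) of the Theorem in type $A$.

If $\ell$ is resonant, with $s>r/q$ disjoint sets, then $r<sq\le|\lambda|$. So
\begin{equation}\label{window}
\text{a resonant prime divides one of the integers } r+1,\dots,|\lambda| .
\end{equation}
In particular, every torsion prime is at most $n$. Conversely, let $\ell\le n$ be odd. Then (b) applies to the partition with parts $\ell$ and $n-\ell$, with $I$ the index of the part $\ell$. This proves part (iii) in type $A$.

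\subsection{Types $B_n$, $C_n$ and $D_n$}

Here $\ell$ is odd. Let $V$ be the natural representation, and let $m_i$ be the number of Jordan blocks of size $i$. The centralizer of the triple in the full isometry group of $V$ is a product of groups $O_{m_i}$ and $Sp_{m_i}$, and $C$ is its intersection with $G$. The non-zero weights of $S$ on $V$ are $\pm x_1,\dots,\pm x_r$, where $\pm x_i$ has multiplicity $\lambda_i$. Put $y_i=x_i^2$.

As the $f_j$ we take the elementary symmetric functions of the squares of the coordinates. In type $D_n$ the last one is replaced by the Pfaffian, which is the product of the coordinates. Apart from the Pfaffian, these restrict to the polynomials $\sigma_j$ attached to $\lambda$.

Suppose first that the type is $B$ or $C$, or that some $m_i$ is odd. In the orthogonal cases the full centralizer is then $C\times\{\pm1\}$. With $2$ inverted, the cohomology of $BO_m$ and of $BSp_m$ is the polynomial ring on the Pontryagin classes. So $P=P_\lambda$. In type $D_n$ we have $|\lambda|\le n-1$, and the Pfaffian restricts to zero. Thus the Koszul complex is the one of type $A$ for $\lambda$, with $y_i$ in degree $4$, tensored with an exterior algebra on cycles. So Proposition \ref{typeA} proves part (ii) of the Theorem in these cases.

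For part (iii), a good torsion prime is at most $n$ by \eqref{window}. If $\ell\le n$ is odd, the orbit with blocks of sizes $\ell$, $\ell$ and $\dim V-2\ell$ has $\lambda=(\ell)$, so it has $\ell$-torsion.

It remains to consider a non-zero orbit of type $D_n$ for which all the $m_i$ are even. Then $|\lambda|=n$ and $r\le n-1$. Put
\[
\varepsilon=\prod_{\lambda_i\ \mathrm{odd}}x_i,\qquad
\pi=\prod_{i=1}^ry_i^{\lfloor\lambda_i/2\rfloor}\in P_\lambda .
\]
The Pfaffian restricts to $\pm\varepsilon\pi$.

\begin{prop}\label{typeD}
In this situation, suppose that $\ell$ is not resonant for $\lambda$. Then the torsion submodule of $H^*(\OC,\Lambda)$ is isomorphic to
\[
\varepsilon\cdot\operatorname{Tors}(B_\lambda/\pi B_\lambda)\otimes\ext(\xi_{r+1},\dots,\xi_{n-1}).
\]
It is zero if $1$ is not a part of $\lambda$.
\end{prop}

\begin{proof}
If $1$ is not a part, then $y_1\cdots y_r$ divides $\pi$, so $\pi=0$ in $B_\lambda$. If all parts are even, then $P=P_\lambda$ and the Pfaffian vanishes in $B_\lambda$, so there is no torsion.

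Suppose that some part is odd. The ring $H^*(BC^\circ,\Lambda)$ is free over $P_\lambda$ on the square-free products of the Euler classes of the factors $SO_{m_i}$. The component group acts by changing an even number of their signs. So $P=P_\lambda\oplus\varepsilon P_\lambda$.

By Proposition \ref{typeA}(a), the sequence $\sigma_1,\dots,\sigma_r$ is regular in $P$, and its ideal contains the other $\sigma_j$. So the Koszul homology is the tensor product of $\ext(\xi_{r+1},\dots,\xi_{n-1})$ with the sum of the kernel and the cokernel of $\varepsilon\pi$ on $B_\lambda\oplus\varepsilon B_\lambda$. The kernel is free. Since $y_1\cdots y_r$ divides $\varepsilon^2\pi$, the cokernel is $B_\lambda\oplus\varepsilon(B_\lambda/\pi B_\lambda)$.
\end{proof}

\subsection{Types $G_2$ and $F_4$}

The good primes are the primes $\ell\ge5$, and they divide no degree of $W$. So by Theorem \ref{uniform} we only need to consider inaccessible Levi subgroups. There are none in type $G_2$.

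In type $F_4$ the degrees of $W$ are $2,6,8,12$. The flats of dimension $3$ have degrees $2,6,8$. Those of dimension $2$ have degrees $2,6$, except for the flat of type $B_2$. So only this flat remains. In the usual coordinates it is given by $x_3=x_4=0$.

The restriction to $X$ of an invariant is a polynomial in $u=x_1^2+x_2^2$ and $v=x_1^2x_2^2$, and the quadratic invariant restricts to a unit multiple of $u$. Modulo $u$, the basic invariants of degrees $6$, $8$, $12$ therefore restrict to $0$, $av^2$, $bv^3$, for some $a,b\in\Lambda$.

The short roots form three orbits under the reflection group of the long roots, and $W$ permutes these orbits. The sum, over the three orbits, of the product of the eight roots in the orbit is an invariant of degree $8$. Its restriction to $X$ is
\[
2\Big(\frac{x_1^2-x_2^2}{4}\Big)^4\equiv\frac{v^2}{8}\pmod u .
\]
Hence $a$ is a unit, and Lemma \ref{crit} applies to the invariants of degrees $2$ and $8$. This completes the proof of part (iii).

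\subsection{Types $E_6$, $E_7$ and $E_8$}

Theorem \ref{uniform} applies to every orbit with $\dim X\le1$. It also applies to the spherical orbits, which are those whose Levi subgroup is of type $mA_1$ \cite{Pa}. Indeed, the tables of \cite{OS} show that these Levi subgroups are accessible, with the following omitted degrees. Here $(3A_1)''$ is the class of $\{\alpha_2,\alpha_5,\alpha_7\}$ in Bourbaki's numbering.
\[
\begin{array}{c|c|c|c|c}
 & A_1 & 2A_1 & 3A_1 & 4A_1\\ \hline
E_6 & 12 & 9,12 & 8,9,12 & \\ \hline
E_7 & 18 & 14,18 & (3A_1)':\ 12,14,18 & 10,12,14,18\\
 & & & (3A_1)'':\ 10,14,18 & \\ \hline
E_8 & 30 & 24,30 & 20,24,30 & 18,20,24,30
\end{array}
\]
In $E_7$, a Levi subgroup containing one of type $(3A_1)''$ or $4A_1$ is conjugate to a standard one whose simple roots include $\alpha_2,\alpha_5,\alpha_7$. It has no component of type $A_4$ or $A_6$, so its Cartan determinant is prime to $35$. We conclude that the spherical orbits in type $E$ have only bad torsion primes, with the possible exception of $\ell=7$ for the orbits $2A_1$ and $(3A_1)'$ of $E_7$.

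\subsection{The minimal orbit}

Let us check that the results above give back the theorem of \cite{Ju} at all good primes. In the exceptional types the only omitted degree $h$ has only bad prime factors, so there is no good torsion. In type $C_n$ we have $\lambda=(1^{n-1})$, for which no prime is resonant.

In types $A_{n-1}$, $B_n$ and $D_n$ we have $\lambda=(2,1^{n-2})$. Eliminating the symmetric functions of $y_2,\dots,y_{n-1}$ reduces the Koszul complex of $\sigma_1,\dots,\sigma_n$ to that of $ny_1^{n-1}$ and $(n+1)y_1^n$ over $\Lambda[y_1]$. Its only torsion is $\Lambda/n$, generated by $y_1^{n-1}$. In types $A_{n-1}$ and $B_n$ this is the middle cohomology.

In type $D_n$, Theorem \ref{uniform} excludes torsion when $\ell\nmid n-1$. Proposition \ref{typeD} excludes it when $\ell\nmid n$, because then $B_\lambda=\Lambda[y_1]/(y_1^{n-1})$ and $\pi=y_1$. Every prime falls under one of these two cases.

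\section{Large primes in type $D$}\label{large}

We now find torsion in the module $B_\lambda/\pi B_\lambda$ of Proposition \ref{typeD}. In this section each $y_i$ is counted with degree one.

Let $a_1,\dots,a_r$ be positive integers whose sum is less than $\ell$, so that all their non-empty subset sums are units in $\Lambda$. Put $p_j=\sum_ia_iy_i^j$ and
\[
A(a_1,\dots,a_r)=\Lambda[y_1,\dots,y_r]/(p_1,\dots,p_r).
\]
By Proposition \ref{typeA}(a) and Lemma \ref{crit}, this is a complete intersection, free over $\Lambda$. Its top component has degree $r(r-1)/2$ and rank one.

\begin{lem}\label{remove}
We have $y_1\cdots y_r=0$ in $A(a_1,\dots,a_r)$. Multiplication by $y_1\cdots y_{r-1}$ defines a map $A(a_1,\dots,a_{r-1})\to A(a_1,\dots,a_r)$, which is an isomorphism on the top components.
\end{lem}

\begin{proof}
Let $N=\Lambda[y_1,\dots,y_r]/(p_1,\dots,p_{r-1})$. Since $p_0$ is a unit, \eqref{newton} with $j=0$ shows that $A(a_1,\dots,a_r)=N/(y_1\cdots y_r)$. Also $A(a_1,\dots,a_{r-1})=N/(y_r)$. So the map is well defined.

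The element $y_1\cdots y_r$ is not a zero divisor in $N/\ell N$, hence neither is $y_1\cdots y_{r-1}$. So the map is injective modulo $\ell$. It raises degrees by $r-1$, which is the difference of the two top degrees.
\end{proof}

By induction, $y_1^{r-1}y_2^{r-2}\cdots y_{r-1}$ generates the top component.

\begin{lem}\label{quadric}
In $A(a,b,c,d)$ we have
\[
y_1^5y_2=\frac{(c-d)\,Q}{(a+c)(a+d)(a+b+d)}\;y_1^3y_2^2y_3,
\]
where $Q=b(3a+b)+(b-a)(c+d)-2cd$.
\end{lem}

\begin{proof}
We first work in $A(a,b,c)$, where $y_1y_2y_3=0$. Put $u=y_1^2y_2$. The relations $y_1y_2p_1$, $y_1y_3p_1$, $y_1(y_1p_1-p_2)$ and $y_1^2p_1$ give
\[
y_1y_2^2=-\frac ab\,u,\quad
y_1^2y_3=-\frac{a+b}{a+c}\,u,\quad
y_1y_3^2=\frac{a(a+b)}{c(a+c)}\,u,\quad
y_1^3=\frac{c-b}{a+c}\,u .
\]
Consequently
\begin{align}
c\,y_1(y_3-y_1)(y_3-y_2)&=(a+b+c)\,u,\label{first}\\
y_1^2(ay_1-by_2+by_3)&=-\frac{3ab+b^2+(b-a)c}{a+c}\,u.\label{second}
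\end{align}

Now pass to $A(a,b,c,d)$, and put $u_j=y_1y_2y_j\cdot y_1^2y_2$ for $j=3,4$. By Lemma \ref{remove}, \eqref{first} and \eqref{second} hold there after multiplication by $y_1y_2y_3$. Their analogues with $(y_4,d)$ in place of $(y_3,c)$ hold after multiplication by $y_1y_2y_4$.

The relation $p_3-(y_1+y_2)p_2+y_1y_2p_1$ reads
\[
c\,y_3(y_3-y_1)(y_3-y_2)+d\,y_4(y_4-y_1)(y_4-y_2)=0 .
\]
Multiply it by $y_1^2y_2$ and use \eqref{first}. This gives $(a+b+c)u_3=-(a+b+d)u_4$. Call this element $v$.

The relation $b(p_2-y_2p_1)+ay_1p_1$ reads
\[
a(a+b)y_1^2+c\,y_3(ay_1-by_2+by_3)+d\,y_4(ay_1-by_2+by_4)=0 .
\]
Multiply it by $y_1^3y_2$ and use \eqref{second}. This gives
\[
a(a+b)\,y_1^5y_2=\big(\psi(c)-\psi(d)\big)v,\qquad
\psi(z)=\frac{z\,(3ab+b^2+(b-a)z)}{(a+z)(a+b+z)} .
\]
Finally, reducing to a common denominator,
\[
\psi(c)-\psi(d)=\frac{a(a+b)(c-d)\,Q}{(a+c)(a+d)(a+b+c)(a+b+d)} .
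\]
Since $v=(a+b+c)\,y_1^3y_2^2y_3$, the lemma follows.
\end{proof}

\begin{theo}\label{family}
Let $k\ge1$ and $n=9k+14$. Let $\OC_k\subset\so_{2n}$ be the orbit whose Jordan type is obtained by taking twice each part of
\[
\lambda=(2k+10,\ 2k+3,\ 2k+1,\ 2k,\ 1^k).
\]
For every prime $\ell>n$, the torsion submodule of $H^{2n}(\OC_k,\Z_{(\ell)})$ is isomorphic to $\Z_{(\ell)}/(4k^2+29k+46)$.
\end{theo}

\begin{proof}
By \eqref{window}, $\ell$ is not resonant, so Proposition \ref{typeD} applies. Call $z_1,\dots,z_k$ the variables attached to the parts equal to $1$. Then
\[
\pi=y_1^{k+5}y_2^{k+1}y_3^ky_4^k .
\]
The ring $A(\lambda)$ is free over $B_\lambda$, with basis the monomials that divide $\delta=z_1^{k-1}z_2^{k-2}\cdots z_{k-1}$. So the top component $B_\lambda^{\rm top}$ has degree $\binom{k+4}2-\binom k2=4k+6$, and multiplication by $\delta$ maps it isomorphically onto the top component of $A(\lambda)$.

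The degree of $\pi$ is also $4k+6$. Hence all the torsion of $B_\lambda/\pi B_\lambda$ lies in $B_\lambda^{\rm top}/\Lambda\pi$. After multiplication by $\varepsilon$, this module lies in the cohomological degree of the Pfaffian, which is $2n$.

Now observe that
\[
\pi\delta=y_1^5y_2\prod_{i=1}^k\big(y_1y_2y_3y_4\,z_1\cdots z_{i-1}\big).
\]
Apply Lemma \ref{remove} $k$ times, removing $z_k,\dots,z_1$ in turn. This identifies $B_\lambda^{\rm top}/\Lambda\pi$ with the quotient of the top component of $A(2k+10,2k+3,2k+1,2k)$ by $y_1^5y_2$. In Lemma \ref{quadric} we have $c-d=1$, the denominator is a unit, and
\[
Q=(2k+3)(8k+33)-7(4k+1)-4k(2k+1)=2(4k^2+29k+46).\qedhere
\]
\end{proof}

For $k=1$ we get $n=23$ and $79$-torsion, while $h=44$. For $k=9$ we get $n=95$ and $631$-torsion, while $h=188$.

To finish the proof of part (iv), we use a theorem of Nagell (\cite{Na}, see also \cite{Er}). If $F\in\Z[t]$ is irreducible of degree at least $2$, then there is $\kappa_0>0$ such that, for all large $x$, the product $\prod_{1\le k\le x}F(k)$ has a prime factor greater than $\kappa_0\,x\log x$.

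The polynomial $F(t)=4t^2+29t+46$ has discriminant $105$, so it is irreducible. Thus for each large $x$ there are $k\le x$ and a prime $\ell>\kappa_0\,x\log x$ dividing $F(k)$. Put $n=9k+14$. Since $n\le9x+14$, we have $\ell>n$ and $\ell>\kappa\,n\log n$, for a constant $\kappa>0$ independent of $x$. By Theorem \ref{family}, $\ell$ is a torsion prime of $\OC_k$. Finally $\ell\le F(k)$, so $k$ tends to infinity with $x$, and infinitely many values of $n$ occur. This proves part (iv).

\end{document}
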